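\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\push}{\mathit{push}} \newcommand{\pop}{\mathit{pop}}
\newcommand{\tops}{\mathit{top}} \newcommand{\pre}{\mathit{pre}}
\newcommand{\tp}{\mathit{tp}} \newcommand{\acc}{\mathit{acc}}
\newcommand{\A}{\mathcal{A}} \renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}} \newcommand{\T}{\mathcal{T}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\Word}{\mathsf{Word}} \newcommand{\Letter}{\mathsf{Letter}}

\title{Optimal Backward Reachability Analysis of Higher-Order
  Context-Free Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Bouajjani and Meyer proved that, in a higher-order context-free
  process, the predecessors of a regular set of configurations form an
  effectively regular set. Their construction and its later
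  improvements cost a tower of exponentials whose height grows with the
  level of the process. We show that two exponentials suffice at all
  levels, and we determine the cost at each level. If the target set is
  given by an automaton with $m$ states, the worst-case number of
  states needed for its predecessors is $2^{\Theta(m)}$ at level $2$,
  $2^{\Theta(m\log m)}$ at level $3$, and $2^{2^{\Theta(m)}}$ at every
  higher level. Deciding whether a configuration is a predecessor is
  PSPACE-complete at levels $2$ and $3$, and NEXPTIME-complete from
  level $4$ on. Under a regular constraint on runs, the same problem is
  $(n-1)$-EXPTIME-complete at level $n\ge2$.
\end{abstract}

\section{Introduction}

Pushdown systems are the standard model of sequential recursive
programs. Much of their algorithmic theory rests on one fact: the set
$\pre^*(S)$ of configurations from which a regular set $S$ can be
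reached is regular, and an automaton for it can be computed in
polynomial time \cite{bem}. Higher-order pushdown systems replace the
stack by a nested store of level $n$, parts of which can be duplicated.
Their reachability problem is $(n-1)$-EXPTIME-complete for $n\geq2$
\cite{eng}.

Bouajjani and Meyer \cite{bm} began the symbolic analysis of these
systems with the case of one control state, that of \emph{higher-order
  context-free processes} (HCFP). They proved that $\pre^*(S)$ is
effectively regular at every level, even when runs must stay inside a
regular set. Their termination argument loses two exponentials per
level. Hague and Ong \cite{ho} added control states and alternation, and
lowered the cost to $n$ exponentials, or $n-1$ without alternation.
Other work gave a second construction at level $2$ \cite{seth} and
extensions to parity games \cite{chmos} and collapsible systems
\cite{bchs}. Hague and To \cite{ht} classified temporal logic model
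checking for higher-order pushdown systems and for a class of
higher-order basic process algebras. To our knowledge, $(n-1)$-fold
exponential time has remained the best bound for computing $\pre^*(S)$,
or testing membership in it, for the processes of \cite{bm}.

Our aim is to find the exact cost of the main theorem of \cite{bm}. The
answer is as follows, where $m$ is the number of states of a nested
store automaton for $S$.
\begin{center}
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{c@{\qquad}c@{\qquad}c}
    level & states needed for $\pre^*(S)$ & membership in $\pre^*(S)$\\
    \hline
    $n=2$ & $2^{\Theta(m)}$ & PSPACE-complete\\
    $n=3$ & $2^{\Theta(m\log m)}$ & PSPACE-complete\\
    $n\ge4$ & $2^{2^{\Theta(m)}}$ & NEXPTIME-complete
  \end{tabular}
\end{center}

First, we prove the upper bounds. Their constants depend neither on the
level nor on the process, and the automata are built in time polynomial
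in the size of the process. The argument uses the definition of
\cite{bm} in an essential way: a higher-order push changes no letter, so
it may be skipped. The copies which a run leaves behind then form a
chain for a transitive relation, and such a chain can be shortened. As a
result, the size of a witness is multiplied, and not exponentiated, from
one level to the next. We make no claim for variants of the model in
which one rule both copies a store and rewrites a letter.

Then, we give matching lower bounds for every entry of the table.
Finally, we show that the collapse does not extend to the second theorem
of \cite{bm}: constrained reachability is $(n-1)$-EXPTIME-complete.

Sections \ref{sec:hcfp} and \ref{sec:sets} present the model and the
representation of sets of stores. Section \ref{sec:upper} contains the
upper bounds, Section \ref{sec:lower} the lower bounds, and Section
\ref{sec:constr} the constrained case.

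\section{Higher-order Context-free Processes}
\label{sec:hcfp}

We use the model of \cite{bm} without change. Let $\Gamma$ be a finite
alphabet. A \emph{$0$-store} is a letter and a \emph{$1$-store} is a
possibly empty word. For $k\ge2$, a \emph{$k$-store} is a nonempty
sequence $[u_1\dots u_l]$ of $(k-1)$-stores. We call $u_1,\dots,u_l$ its
\emph{cells}, regard $u_1$ as the top one, and often omit the brackets.
The letter $\tops(s)$ is the first letter of the first $1$-store in $s$.
It is undefined if that $1$-store is empty.

The operation $\push_1^w$ replaces $\tops(s)$ by the word $w$, and
$\pop_1=\push_1^\varepsilon$. For $k\ge2$, $\push_k$ duplicates the
first cell of the topmost $k$-store. The operation $\pop_k$ removes that
cell, and is undefined if it is the only one. The subscript of an
operation is its \emph{level}.

\begin{definition}
  An $n$-HCFP is a pair $\H=(\Gamma,\Delta)$, where $\Delta$ is a finite
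  set of rules $(a,o)$ with $a\in\Gamma$ and $o$ an operation of level
  at most $n$. Such a rule leads from $s$ to $o(s)$ if $\tops(s)=a$ and
  $o(s)$ is defined. For $k$-stores $s,t$ we write $s\Rightarrow_k t$ if
  zero or more rules of level at most $k$ lead from $s$ to $t$. We set
  $\pre^*(S)=\{s\mid \exists t\in S,\ s\Rightarrow_n t\}$.
\end{definition}

We write $a\to w$ for the rule $(a,\push_1^w)$, and $|\H|$ for the
length of the description of $\H$.

Let $1\le k<j\le n$. A $k$-store $u$ is \emph{$j$-pushable} if
$(\tops(u),\push_j)\in\Delta$. It is \emph{$j$-erasable} if
$u\Rightarrow_k u'$ for some $u'$ with $(\tops(u'),\pop_j)\in\Delta$.
When $j=k+1$ we just say \emph{pushable} and \emph{erasable}. Note that
if $u\Rightarrow_k u'$ and $u'$ is $j$-erasable, then so is $u$.

\begin{lemma}[Shape of runs]\label{lem:shape}
  Let $k\ge2$. We have $[u_1\dots u_l]\Rightarrow_k t$ if and only if
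  $t=[v_r\dots v_1u_{i+1}\dots u_l]$ for some $i\in[1,l]$ and $r\ge1$
  such that
  \begin{enumerate}
  \item $u_1,\dots,u_{i-1}$ are erasable;
  \item $u_i\Rightarrow_{k-1}v_1\Rightarrow_{k-1}\dots\Rightarrow_{k-1}v_r$;
  \item $v_1,\dots,v_{r-1}$ are pushable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  To reach such a store, erase $u_1,\dots,u_{i-1}$ and follow the chain,
  applying $\push_k$ at $v_1,\dots,v_{r-1}$. Conversely, the initial
  store has this form with $i=r=1$, and every step preserves the form. A
  rule of level less than $k$ changes $v_r$. A $\push_k$ adds
  $v_{r+1}=v_r$. A $\pop_k$ removes $v_r$ if $r>1$. If $r=1$, it shows
  that $u_i$ is erasable, and we continue with $i+1$ and $v_1=u_{i+1}$.
  \qed
\end{proof}

We call $u_i$ the \emph{anchor} and $v_r\dots v_1$ the \emph{block} of
this decomposition.

By the lemma, for $j>k$, the $k$-store $[u_1\dots u_l]$ is $j$-erasable
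if and only if some $u_i$ is $j$-erasable and $u_1,\dots,u_{i-1}$ are
erasable. The same holds for $k=1$ with the following conventions. A
letter $a$ is erasable, or $1$-erasable, if $a\Rightarrow_1\varepsilon$.
For $j\ge2$, it is $j$-erasable or $j$-pushable if the $1$-store $[a]$
is. These properties of letters are computable in polynomial time, as
for nullable symbols and first symbols in a context-free grammar.

\section{Sets of Stores and Their Types}
\label{sec:sets}

We represent sets of stores by the nested store automata of \cite{bm}.
As in \cite{bchs}, an automaton labelling a transition is named by its
initial state.

\begin{definition}
  A nested automaton $\A$ of level $n$ has, for each $k\in[1,n]$, a
  nonempty finite set of states $Q_k$, final states $F_k\subseteq Q_k$,
  and transitions $\delta_k\subseteq Q_k\times Q_{k-1}\times Q_k$, where
  $Q_0=\Gamma$. It also has initial states $I\subseteq Q_n$. A letter
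  accepts itself only. A state $q\in Q_k$ accepts a sequence
  $u_1\dots u_l$ of $(k-1)$-stores if there is a path from $q$ to $F_k$
  labelled $\rho_1\dots\rho_l$ such that each $\rho_i$ accepts $u_i$.
  The language of $\A$ is the set of $n$-stores accepted by a state of
  $I$.
\end{definition}

We put $m_k=|Q_k|$ and $m=m_1+\dots+m_n$, so that $n\le m$. A nested
automaton with $K$ states unfolds into an ordinary nondeterministic
automaton on bracketed words with $K^{O(n)}$ states. Conversely, an
ordinary automaton with $K$ states gives a nested one with $O(nK^2)$
states, using pairs of states. All our size bounds for $\pre^*(S)$
therefore hold for ordinary automata too.

Fix $\H$ and $\A$. The \emph{type} of a $k$-store $s$ is the triple
$\tp(s)=(\acc(s),P(s),E(s))$. Here $\acc(s)\subseteq Q_k$ is the set of
states accepting $s$, and $P(s)$ and $E(s)$ are the sets of $j>k$ for
which $s$ is $j$-pushable and $j$-erasable, respectively. The empty
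sequence of cells has type $\iota_k=(F_k,\emptyset,\emptyset)$. For
$k\ge1$, let $X_k$ be the set of all triples of this form, so that
$|X_k|\le2^{m_k+2n}\le 2^{3m}$. We identify a letter with its type.

Types compose. If $u$ is a $(k-1)$-store and $\sigma$ is a sequence of
$(k-1)$-stores, then
\begin{align*}
  \acc(u\sigma)&=\{q\mid \exists(q,\rho,q')\in\delta_k,\ \rho\in\acc(u),\
  q'\in\acc(\sigma)\},\\
  P(u\sigma)&=P(u)\setminus\{k\},\\
  E(u\sigma)&=\begin{cases}
    (E(u)\setminus\{k\})\cup E(\sigma)&\text{if $u$ is erasable,}\\
    E(u)&\text{otherwise.}\end{cases}
\end{align*}
These formulas define a product, computable in polynomial time, such
that $\tp(u\sigma)=\tp(u)\cdot\tp(\sigma)$. For a sequence $\sigma$ and
$y\in X_k$, we write $\sigma\cdot y$ for the result of multiplying $y$
by the types of the members of $\sigma$, from right to left. We call a
type pushable, erasable, and so on, according to its components $P$ and
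$E$.

The \emph{type automaton} has states $X_k$ at level $k$, transitions
$(\theta\cdot y,\theta,y)$ and final states $\iota_k$. Its state $x$
accepts exactly the sequences of type $x$. It has $2^{O(m)}$ states, and
we include it in all the automata built below.

\section{Symbolic Reachability Analysis}
\label{sec:upper}

\begin{theorem}\label{thm:size}
  Let $\H$ be an $n$-HCFP, and let $S$ be accepted by a nested automaton
  with $m$ states. Then $\pre^*(S)$ is accepted by a nested automaton
  with at most $f_n(m)$ states, computable in time
  $(f_n(m)\,|\H|)^{O(1)}$, where
  \[
  f_2(m)=2^{O(m)},\qquad f_3(m)=2^{O(m\log m)},\qquad
  f_n(m)=2^{2^{O(m)}}\ \text{ for } n\ge4.
  \]
  The implied constants are independent of $n$ and $\H$.
\end{theorem}

\begin{theorem}\label{thm:dec}
  Given an $n$-HCFP, a nested automaton for $S$ and an $n$-store $s$,
  deciding whether $s\in\pre^*(S)$ is PSPACE-complete for $n=2$ and
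  $n=3$. It is NEXPTIME-complete for each $n\ge4$, and also when $n$ is
  part of the input.
\end{theorem}

This section proves the upper bounds, by reduction to a branching
reachability problem on $1$-stores. We assume that $\Delta$ contains the
rule $a\to\varepsilon$ for every erasable letter $a$. Adding these rules
changes none of the relations $\Rightarrow_k$.

\subsection{Branching Reachability at Level 1}

\begin{definition}
  A \emph{task system} consists of a finite set $\T$ of tasks, a set of
  moves $\kappa\mv{\theta}\Psi$ with $\kappa\in\T$, $\theta\in X_1$ and
  $\Psi\subseteq\T$, and a family $\F$ of subsets of $\T$ called
  \emph{fronts}. The family contains all singletons and is closed under
  subsets. Moreover, if $\kappa\in\Phi\in\F$ and $\kappa\mv\theta\Psi$
  is a move, then $\Psi$ is disjoint from $\Phi\setminus\{\kappa\}$ and
  their union is a front.
\end{definition}

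A \emph{play} is a finite tree labelled by pairs of a task and a
$1$-store, in which each node $(\kappa,u)$ is of one of two kinds.
\begin{itemize}
\item A \emph{step} has one child $(\kappa,u')$, where a rule of level
  $1$ leads from $u$ to $u'$.
\item A \emph{move} has the children $(\kappa',u)$ for $\kappa'\in\Psi$,
  where $\kappa\mv{\tp(u)}\Psi$ is a move of the system. The leaves are
  thus moves with $\Psi=\emptyset$.
\end{itemize}
For a front $\Phi$, let $\sem\Phi$ be the set of words $u$ such that
there is a play with root $(\kappa,u)$ for every $\kappa\in\Phi$.

We search for plays with two nondeterministic procedures, each returning
a set of tasks. They adapt the saturation of alternating pushdown
systems \cite{bem}, with types recording the rest of the store as in
\cite{eks}.
\begin{description}
\item[$\Word(\Phi,w,y)$:] For each letter $a$ of $w$, from left to
  right, let $w'$ be the part of $w$ after it, and replace $\Phi$ by
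  $\bigcup_{\kappa\in\Phi}\Letter(\kappa,a,w'\cdot y)$. Return $\Phi$.
\item[$\Letter(\kappa,a,z)$:] Either choose a rule $a\to w$ and return
  $\Word(\{\kappa\},w,z)$, or choose a move $\kappa\mv{a\cdot z}\Psi$
  and return $\Word(\Psi,a,z)$.
\end{description}
Let $\bot$ be a new letter without rules, with $\bot\cdot y=y$.

\begin{lemma}\label{lem:tasks}
  \begin{enumerate}
  \item For $\Phi\in\F$, we have $u\in\sem\Phi$ if and only if
    $\Word(\Phi,u\bot,\iota_1)$ can return $\emptyset$. In that case it
    can do so with a number of calls polynomial in $|u|$, $|\T|$,
    $|X_1|$ and $|\H|$.
  \item In time polynomial in $|\F|$, $|X_1|$ and $|\H|$, one can build
    a word automaton with state set $\F\times X_1$ in which $(\Phi,x)$
    accepts the words of type $x$ in $\sem\Phi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a word $\sigma$ of type $y$. Define partial plays like plays,
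  except that nodes with word $\sigma$ are leaves, called exits. Then
  $\Word(\Phi,w,y)$ can return $\Phi'$ if and only if there are partial
  plays with roots $(\kappa,w\sigma)$, one for each $\kappa\in\Phi$,
  whose exits carry the tasks of $\Phi'$. The choices of the execution
  are the steps and moves of these partial plays. This follows by
  induction on their number. The two alternatives in $\Letter$ are the
  two kinds of root, and the loop in $\Word$ cuts each branch where it
  first reaches each of the successive suffixes of $w\sigma$. By the
  conditions on $\F$, all unions are disjoint and all sets of tasks that
  occur are fronts. Take $\sigma=\varepsilon$, and note that the calls
  on $\bot$ perform the moves made on the empty word. This gives the
  equivalence in (1).

  For (2), put a transition $(\Phi,a\cdot y)\mv a(\Phi',y)$ whenever
  $\Word(\Phi,a,y)$ can return $\Phi'$. Make $(\Phi,\iota_1)$ final if
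  $\Word(\Phi,\bot,\iota_1)$ can return $\emptyset$. The possible
  results of $\Letter$ form a least fixed point with at most
  $|\T|(|\Gamma|+1)|X_1||\F|$ entries. Each round of its computation
  takes polynomial time, since all intermediate sets are fronts.

  It remains to bound the number of calls. The leaves of the plays for
  $\Phi$ carry distinct tasks, so these plays split into at most $2|\T|$
  non-branching paths. If two moves on such a path start from the same
  task, delete the first and all moves between them. The steps can be
  kept, since they do not depend on the task. We may thus assume that
  there are at most $\mu=2|\T|^2$ moves.

  Consider the forest of calls to $\Letter$. A call is \emph{idle} if no
  move is chosen in it or below it. An idle call erases its letter and
  returns $\{\kappa\}$, so we may let it use the rule $a\to\varepsilon$
  at once. At most $2\mu$ calls choose a move or have two non-idle
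  children. Every other non-idle call has exactly one non-idle child,
  with the same task and the same result as itself. A chain of such
  calls can be shortened whenever $(a,z)$ repeats. This leaves
  $O(\mu|\Gamma||X_1|)$ non-idle calls, each with at most $|\T||\H|$
  children, and at most $|\T|(|u|+1)$ calls at the roots. \qed
\end{proof}

\subsection{Arbitrary Levels}

A \emph{$k$-scheme} is a finite rooted tree $\tau$ in which each node
$\nu$ has a label $\tau(\nu)\in X_k$. A \emph{realization} assigns to
each node a $k$-store $s_\nu$ of type $\tau(\nu)$, so that
$s_\nu\Rightarrow_k s_{\nu'}$ whenever $\nu'$ is a child of $\nu$. Let
$L(\tau)$ be the set of stores at the roots of realizations. Then
$\pre^*(S)$ is the union of the $L(\tau)$ over the two-node $n$-schemes
whose leaf has a type with $\acc\cap I\ne\emptyset$.

We reduce $k$-schemes to $(k-1)$-schemes, for $k\ge2$. A \emph{gap} is a
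triple $g=(x,e,y)\in X_k\times\{0,1\}\times X_k$. Its language $L(g)$
consists of the possibly empty sequences $\sigma$ of $(k-1)$-stores such
that $\sigma\cdot y=x$ and, if $e=1$, all members of $\sigma$ are
erasable. A \emph{slot} is an object labelled by a type in $X_{k-1}$.

Words of slots and gaps have a \emph{value}. The empty word has value
$\iota_k$. If $W$ has value $y$, then $cW$ has value $\theta\cdot y$ for
a slot $c$ of type $\theta$, and $gW$ has value $x$ for a gap
$g=(x,e,y)$. In other cases the value is undefined.

\begin{definition}
  A \emph{plan} $\Pi$ for a $k$-scheme $\tau$ assigns to each node $\nu$
  a word $W_\nu$ of value $\tau(\nu)$, subject to two conditions.
  \begin{enumerate}
  \item The word at the root is $g_0c_1g_1\dots c_dg_d$, with gaps $g_i$
    and distinct slots $c_i$.
  \item If $\nu'$ is a child of $\nu$, then $W_\nu=UcV$ and
    $W_{\nu'}=c'_r\dots c'_1V$, where $c$ is a slot, $r\ge1$, and
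    $c'_1,\dots,c'_r$ are new slots. The slots of $U$ have erasable
    types, its gaps have $e=1$, and $c'_1,\dots,c'_{r-1}$ have pushable
    types.
  \end{enumerate}
\end{definition}

In condition 2, make $c'_1$ a child of $c$, and $c'_{j+1}$ a child of
$c'_j$. The slots then form $(k-1)$-schemes $\tau_1,\dots,\tau_d$ with
roots $c_1,\dots,c_d$. Let $L(\Pi)$ be the set of $k$-stores in
\[
L(g_0)\,L(\tau_1)\,L(g_1)\cdots L(\tau_d)\,L(g_d).
\]

\begin{lemma}[Soundness]\label{lem:sound}
  For every plan $\Pi$ for $\tau$, we have $L(\Pi)\subseteq L(\tau)$.
\end{lemma}

\begin{proof}
  Factor $s\in L(\Pi)$ as above, and choose realizations of the $\tau_i$
  whose roots are the corresponding cells of $s$. In each $W_\nu$,
  replace the slots by their stores and the gaps by their factors of
  $s$. The result $s_\nu$ has type $\tau(\nu)$, and Lemma
  \ref{lem:shape} gives $s_\nu\Rightarrow_k s_{\nu'}$ along every edge.
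  \qed
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
  Every $s\in L(\tau)$ belongs to $L(\Pi)$ for some plan $\Pi$ for
  $\tau$ with at most $2^{m_k+2}|\tau|$ slots.
\end{lemma}

\begin{proof}
  Take a realization with root $s$, and decompose each edge by Lemma
  \ref{lem:shape}. We regard the cells of $s$ and of the blocks as
  distinct \emph{occurrences}. A child consists of its own block,
  followed by the occurrences of its parent that lie below the anchor.
  Hence an occurrence has the same occurrences below it in all stores
  that contain it. Choose the realization and the decompositions with
  the fewest occurrences.

  Mark every anchor, the occurrence just below it if there is one, and
  both ends of every block. This makes at most $4|\tau|$ marks. Consider
  a block $v_r\dots v_1$ lying on a sequence $V$, and two consecutive
  marked occurrences $v_a,v_b$ in it, with $a<b$. We claim that
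  $b-a\le2^{m_k}$.

  Otherwise there are $a\le i<i'<b$ with
  $\acc(v_i\dots v_1V)=\acc(v_{i'}\dots v_1V)$. Delete
  $v_{i+1},\dots,v_{i'}$ from all stores containing them. None of
  $v_{a+1},\dots,v_b$ is an anchor; for $v_b$ this is because $v_{b-1}$
  is unmarked. So every affected store ends with $v_b\dots v_1V$. The
  deletion preserves the type of this suffix:
  \begin{itemize}
  \item its component $\acc$ is preserved by the choice of $i$ and $i'$;
  \item its component $P$ depends on $v_b$ only;
  \item if $v_b$ is not erasable, its component $E$ is $E(v_b)$.
    Otherwise, the chain
    $v_1\Rightarrow_{k-1}\dots\Rightarrow_{k-1}v_b$ shows that all its
    members are erasable and that $E(v_j)\subseteq E(v_1)$ for all
    $j\le b$. The component is then $(E(v_1)\setminus\{k\})\cup E(V)$,
    both before and after the deletion.
  \end{itemize}
  So all stores keep their types. The three conditions of Lemma
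  \ref{lem:shape} still hold on every edge, the second by transitivity.
  This contradicts minimality and proves the claim.

  Now make a slot of every occurrence in a block and of every anchor in
  $s$, labelled by its type. By the claim there are at most
  $2^{m_k}\cdot4|\tau|$ slots. The anchors split the rest of $s$ into
  possibly empty factors $\sigma$. Replace each by the gap
  $(\sigma\cdot y,e,y)$, where $y$ is the type of what follows $\sigma$
  in $s$, and $e=1$ exactly when all members of $\sigma$ are erasable.
  A store of the realization contains the occurrences of such a factor
  either all or not at all. We thus obtain a plan $\Pi$. The occurrences
  themselves realize $\tau_1,\dots,\tau_d$, so $s\in L(\Pi)$. \qed
\end{proof}

\begin{proof}[of the upper bounds for $n\ge4$]
  Put $N_n=2$ and $N_{k-1}=2^{m_k+2}N_k$. All these numbers are at most
  $N=2^{3m+1}$. By induction on $k$, we build for every $k$-scheme
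  $\tau$ with at most $N_k$ nodes a set of level $k$ states which
  together accept exactly the stores of $L(\tau)$.

  For $k=1$, the tasks are the nodes of $\tau$, the fronts are its
  antichains, and each node $\nu$ has one move, labelled $\tau(\nu)$, to
  the set of its children. Let $\Phi$ be the set of children of the root
  and $x$ the label of the root. The state $(\Phi,x)$ of Lemma
  \ref{lem:tasks} accepts $L(\tau)$.

  For $k\ge2$, consider each plan $\Pi$ for $\tau$ with at most
  $N_{k-1}$ slots, and write $g_i=(x_i,e_i,y_i)$ for its gaps. Create
  states $(\Pi,i,z)$ for $0\le i\le d$ and $z\in X_k$, with transitions
  \[
  (\Pi,i,\theta\cdot z)\mv\theta(\Pi,i,z)
  \qquad\text{and}\qquad
  (\Pi,i-1,y_{i-1})\mv\rho(\Pi,i,x_i).
  \]
  Here $\theta\in X_{k-1}$ is a state of the type automaton, erasable if
  $e_i=1$, and $\rho$ ranges over the states built for $\tau_i$. Make
  $(\Pi,d,y_d)$ final. Then $(\Pi,0,x_0)$ accepts $L(\Pi)$, and Lemmas
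  \ref{lem:sound} and \ref{lem:complete} complete the induction.

  A scheme together with a plan is described by $O(N(m+\log N))=O(Nm)$
  bits, and the conditions on plans can be checked in polynomial time.
  Each plan contributes at most $(N+1)|X_k|$ states, and each $1$-scheme
  at most $2^N|X_1|$. The automaton therefore has
  $2^{O(Nm)}=2^{2^{O(m)}}$ states, and is built within the stated time.

  To decide whether $s\in\pre^*(S)$, guess a two-node scheme, a plan and
  a factorization of $s$. Check the gaps by computing types, and treat
  recursively the cells which must belong to the $L(\tau_i)$. At level
  $1$, use Lemma \ref{lem:tasks}(1). Each substore of $s$ is treated at
  most once, so the nondeterministic running time is
  $2^{O(m)}(|\H|+|s|)^{O(1)}$. \qed
\end{proof}

The argument also covers formulas built from regular predicates with
$\wedge$, $\vee$ and the modality $\mathsf{EF}$, which denotes $\pre^*$.

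\begin{corollary}
  Let $\varphi$ be such a formula, whose predicates are given by nested
  automata with $m$ states in total. At every level, the set of stores
  satisfying $\varphi$ is accepted by a nested automaton with
  $2^{(|\varphi|2^m)^{O(1)}}$ states, and membership in it is in
  NEXPTIME.
\end{corollary}

\begin{proof}
  The set is the union of the $L(\tau)$ over the schemes with at most
  $|\varphi|+1$ nodes whose root satisfies $\varphi$, when predicates
  are read from the labels and $\mathsf{EF}$ means ``at some child''.
  Repeat the construction with $N_n=|\varphi|+1$. \qed
\end{proof}

\subsection{Levels 2 and 3}

A \emph{route to $q\in Q_n$} is a path
$q_r\mv{\rho_r}\cdots\mv{\rho_2}q_1\mv{\rho_1}q_0=q$ with $r\ge1$ and
$q_r\in I$. For $\bar\rho=\rho_1\dots\rho_r$, let $K(\bar\rho)$ be the
set of $(n-1)$-stores $t_0$ that start a chain
$t_0\Rightarrow_{n-1}t_1\Rightarrow_{n-1}\dots\Rightarrow_{n-1}t_r$ in
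which $\rho_j$ accepts $t_j$ for $1\le j\le r$, and $t_1,\dots,t_{r-1}$
are pushable.

By Lemma \ref{lem:shape}, $[u_1\dots u_l]\in\pre^*(S)$ if and only if,
for some $i$ and some route to a state $q$,
\begin{equation}\label{eq:top}
  u_1,\dots,u_{i-1}\text{ are erasable},\qquad u_i\in K(\bar\rho),\qquad
  q\text{ accepts }u_{i+1}\dots u_l.
\end{equation}
If $q_j=q_{j'}$ with $j<j'<r$, we can drop $t_{j+1},\dots,t_{j'}$. So
routes with $r\le m$ suffice. An automaton for $\pre^*(S)$ is obtained
from $\A$ by making a new state the only initial one. This state loops
on the erasable types, and has transitions to each $q$ labelled by
states which accept the sets $K(\bar\rho)$ of the routes to $q$. It
remains to construct those states.

\paragraph{Level 2.}
Take the states of $Q_2$ as tasks, and the sets of size at most one as
fronts. For $(q',\rho,q)\in\delta_2$ and $\theta\in X_1$ with
$\rho\in\acc(\theta)$, put a move $q\mv\theta\{q'\}$ if $\theta$ is
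pushable, and a move $q\mv\theta\emptyset$ if $q'\in I$. Then
$\sem{\{q\}}$ is the union of the $K(\bar\rho)$ over all routes to $q$.
Lemma \ref{lem:tasks}(2) gives $2^{O(m)}$ states, which proves Theorem
\ref{thm:size} for $n=2$.

\paragraph{Level 3.}
Fix $\bar\rho$ with $r\le m$. A type $x\in X_2$ is \emph{good for $j$}
if $\rho_j\in\acc(x)$ and, unless $j=r$, $x$ is pushable. For
$1\le b\le c\le r$ and $y\in X_2$, let $R(b,c,y)$ be the set of
$1$-stores $w$ for which there is a chain
$[w]\Rightarrow_2s_b\Rightarrow_2\dots\Rightarrow_2s_c$ such that
\begin{itemize}
\item $s_j\cdot y$ is good for $j$, for every $j\in[b,c]$;
\item if $c<r$, all cells of $s_c$ are erasable.
\end{itemize}

Cut a run from $[w_1\dots w_l]$ at the moments when $w_2,w_3,\dots$ are
first exposed. During the $i$-th period, the run is a run from $[w_i]$
on top of the untouched suffix $w_{i+1}\dots w_l$. If another period
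follows, all cells above this suffix are erasable. Hence
$[w_1\dots w_l]\in K(\bar\rho)$ if and only if the following holds. The
set $[1,r]$ splits into consecutive intervals, assigned in order to
positions $i_1<\dots<i_d$, such that
\begin{itemize}
\item $w_i\in R(b,c,\tp(w_{i+1}\dots w_l))$ if $[b,c]$ is assigned to
  $i$;
\item $w_i$ is erasable for all other $i<i_d$.
\end{itemize}

This condition is checked by level $2$ states $(b,y)$, with
$b\in[1,r+1]$ and $y\in X_2$, starting from any $(1,y)$ and ending in
$(r+1,\iota_2)$. A cell of type $\theta$ leads from $(b,\theta\cdot y)$
to $(b,y)$ if it is erasable or $b=r+1$. It leads from
$(b,\theta\cdot y)$ to $(c+1,y)$ if it belongs to $R(b,c,y)$.

We describe $R(b,c,y)$ by a task system. For $j\in[b,c]$ there are
\emph{trunk} tasks $\langle j,z\rangle$ with $z\in X_2$, and
\emph{branch} tasks $(j,p)$ with $p\in Q_2$. Let $\Psi_{j,z}$ be
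$\{\langle j+1,z\rangle\}$ if $j<c$, and $\emptyset$ if $j=c$. The moves
are as follows.
\begin{enumerate}
\item $\langle j,z\rangle\mv\theta\{\langle j,\theta\cdot z\rangle\}$,
  if $c=r$ and $\theta$ is pushable.
\item $\langle j,z\rangle\mv\theta\Psi_{j,z}$, if $\theta\cdot z$ is
  good for $j$, and $c=r$ or $\theta$ is erasable.
\item $\langle j,z\rangle\mv\theta\Psi_{j,z}\cup\{(j,p)\}$, if $\theta$
  is pushable and $p\in\acc(\theta\cdot z)$.
\item Let $(p',\rho,p)\in\delta_2$, and let $\theta$ be erasable with
  $\rho\in\acc(\theta)$. Then $(j,p)\mv\theta\{(j,p')\}$ if $\theta$ is
  pushable. Also $(j,p)\mv\theta\emptyset$ if $p'=\rho_j$ and, unless
  $j=r$, $\theta$ is $3$-pushable.
\end{enumerate}
A front contains at most one task for each index $j$, and a trunk task
in it must have the largest index. The moves preserve these conditions,
and there are at most $(m|X_2|+1)(m+1)^m=2^{O(m\log m)}$ fronts.

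\begin{lemma}\label{lem:trunk}
  $R(b,c,y)=\sem{\{\langle b,y\rangle\}}$.
\end{lemma}

\begin{proof}
  Given a play, follow its path of trunk tasks while maintaining a
  $2$-store whose first cell is the current word. Steps rewrite this
  cell, and a move of kind 1 is a $\push_2$. Thus $z=\sigma\cdot y$,
  where $\sigma$ is the sequence of the other cells. At a move of kind
  2, the current store is $s_j$. At a move of kind 3, apply $\push_2$
  and follow the path of the new branch task, applying $\push_2$ at each
  of its moves but the last. The store reached is $s_j$, and
  $s_j\cdot y$ is good for $j$. The cells created in this detour are
  erasable, so the run can return to the store where the detour began.

  If $c<r$, there are no moves of kind 1. The bottom cell of $s_c$ is
  then erasable too, either by the condition of kind 2 or because it
  reaches the erasable cell above it. So the word at the root of the
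  play is in $R(b,c,y)$.

  Conversely, take a run from $[w]$ through $s_b,\dots,s_c$. If $c<r$,
  extend it until only one cell is left. At each moment, let $h$ be the
  least number of cells from that moment on, and call the $h$-th cell
  from the bottom the trunk cell. A step which preserves $h$ leaves the
  cells below the trunk cell unchanged, and applies at most a level $1$
  rule to the trunk cell. A step which changes $h$ is a $\push_2$ of the
  trunk cell, whose copy becomes the trunk cell. This cannot happen if
  $c<r$. Following the trunk cell therefore gives steps and moves of
  kind 1.

  When $s_j$ is reached and the trunk cell is on top, make a move of
  kind 2. Otherwise, the cells above the trunk cell are removed later,
  so they are erasable. By Lemma \ref{lem:shape} for
  $[w]\Rightarrow_2s_j$, the cells of $s_j$ form a chain from the bottom
  up, and all but the top one are pushable. Together with a path from
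  $\rho_j$ reading $s_j$ and ending in $\acc(y)$, this chain gives a
  move of kind 3 and a play for its branch task. \qed
\end{proof}

There are $2^{O(m\log m)}$ choices of $(\bar\rho,b,c,y)$. Lemmas
\ref{lem:tasks}(2) and \ref{lem:trunk} thus prove Theorem \ref{thm:size}
for $n=3$.

\paragraph{Polynomial space.}
We use a theorem of Ruzzo \cite{ruzzo}: a language accepted by a
nondeterministic machine with work space $g$, at least logarithmic, an
auxiliary pushdown and running time $2^{O(g)}$ is in
$\mathrm{DSPACE}(g^2)$.

For $n\le3$, guess the position and the route in \eqref{eq:top} and, if
$n=3$, the intervals and their positions. This reduces membership in
$\pre^*(S)$ to computations of types and to polynomially many tests
$u\in\sem\Phi$. In both task systems, a front has polynomially many
bits, and a move can be checked in polynomial time. Run the procedure of
Lemma \ref{lem:tasks}(1), keeping its recursion stack on the pushdown.
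It uses polynomial work space and can be stopped after exponentially
many calls. By Ruzzo's theorem, the problem is in PSPACE.

\section{Lower Bounds}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
  For each $n\ge2$ and all large $m$, there are an $n$-HCFP of size
  polynomial in $m$ and a set $S$ accepted by a nested automaton with at
  most $m$ states, with the following property. Every nested or ordinary
  automaton for $\pre^*(S)$ has $2^{\Omega(m)}$ states if $n=2$,
  $2^{\Omega(m\log m)}$ states if $n=3$, and $2^{2^{\Omega(m)}}$ states
  if $n\ge4$.
\end{theorem}

We prove this together with the hardness claims of Theorem
\ref{thm:dec}. An example of level $n$ becomes one of level $n+1$ by
adding a pair of brackets and two states, so levels $2$, $3$ and $4$
suffice. Write $\lceil w\rceil$ for the $n$-store whose only $1$-store
is $w$. We use two tools.

The first is the fooling set argument \cite{birget}. Suppose that
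$\lceil\alpha_i\beta_j\rceil\in\pre^*(S)$ exactly when $i=j$, for $i,j$
in a set $J$. Accepting runs on the stores $\lceil\alpha_i\beta_i\rceil$
must then be in distinct states after $\alpha_i$, so at least $|J|$
states are needed.

The second is a \emph{conjunction}. Let $Y$ be a letter whose only rule
is $(Y,\push_n)$. Let $B_1,\dots,B_h$ be level $n-1$ states that accept
only stores with top letter $Y$. Let $S$ be the set of stores with $h$
cells whose $i$-th cell is accepted by $B_i$; this needs $h+1$ further
states. A store with top letter $Y$ admits no rule of level less than
$n$. So by Lemma \ref{lem:shape}, $[u]\in\pre^*(S)$ if and only if
$u\Rightarrow_{n-1}t$ for a single store $t$ accepted by all the $B_i$.

\subsection{Level 2}

Let $L_1,\dots,L_h\subseteq\Sigma^*$ be given by finite automata. Take
the rules $Z\to Za$ for $a\in\Sigma$, $Z\to Y$ and $(Y,\push_2)$, and
let $S$ be the conjunction of the languages $YL_i$. Then
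$\lceil Z\rceil\in\pre^*(S)$ if and only if $\bigcap_iL_i\ne\emptyset$,
which is PSPACE-hard to decide \cite{kozen}.

Moreover, $\lceil Yw\rceil\in\pre^*(S)$ if and only if
$w\in\bigcap_iL_i$. Let $\Sigma=[1,h]$, and let $L_i$ consist of the
words with an even number of letters $i$, so that $m=O(h)$. For
$D\subseteq\Sigma$, let $w_D$ list the elements of $D$. The pairs
$(Yw_D,w_D)$ form a fooling set of size $2^h$.

\subsection{Level 3}

Use the letters $c$, $(j,c)$ and $\overline{(j,c)}$ for $j,c\in[1,r]$.
Every letter has rules for $\push_2$, $\pop_2$ and $\push_3$. Every
unbarred letter has a rule for $\pop_1$, and we add
$(j,c)\to\overline{(j,c)}$. Barred letters have no rule of level $1$.

Let $S$ consist of the stores $[t_r\dots t_1]$ in which each $t_j$ has
three cells, whose top letters are, in order, of the forms
$\overline{(j,\ast)}$, $\overline{(\ast,c)}$ and $c$, for some $c$. An
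automaton for $S$ forgets $j$ after the first cell of $t_j$ and learns
$c$ at the second, so $O(r)$ states suffice.

For a permutation $\pi$ of $[1,r]$, put
\[
\alpha_\pi=\pi(1)\dots\pi(r),\qquad
\beta_\pi=(1,\pi(1))\dots(r,\pi(r)).
\]
From $\lceil\alpha_\pi\beta_\pi\rceil$ the process reaches $S$ as
follows. For $j=1,\dots,r$, it exposes $\pi(j)$ in $\alpha_\pi$, applies
$\push_2$, exposes and bars $(j,\pi(j))$, and applies $\push_2$ again.
If $j<r$, it then applies $\push_3$ once and $\pop_2$ twice.

Conversely, suppose that $\lceil\alpha_\pi\beta_{\pi'}\rceil$ reaches
$[t_r\dots t_1]\in S$. By Lemma \ref{lem:shape}, the cells of $t_j$ form
a chain starting from $\alpha_\pi\beta_{\pi'}$. The middle cell has a
barred top letter, so it equals the first cell. That letter is therefore
$\overline{(j,\pi'(j))}$, and the bottom cell of $t_j$ begins with
$\pi'(j)$. Also $t_j\Rightarrow_2t_{j+1}$, so by the same lemma the
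bottom cell of $t_j$ reaches that of $t_{j+1}$. Hence
$\pi'(1),\dots,\pi'(r)$ occur in this order in $\alpha_\pi$, and
$\pi'=\pi$. We have a fooling set of size $r!$.

\subsection{Level 4}

The following tiling problem is NEXPTIME-complete \cite{furer,papa}. The
input is a finite set $D$ of tiles, horizontal and vertical
compatibility relations on $D$, a tile $d_0$ and a number $r\ge1$ in
unary. The question is whether the $2^r\times2^r$ grid has a compatible
tiling with $d_0$ in its first position.

Number the positions row by row, from $0$ to $4^r-1$. An \emph{entry} is
a word $d\,(1,b_1)\dots(2r,b_{2r})$, with $d\in D$ and $b_j\in\{0,1\}$.
Its address is $\sum_jb_j2^{j-1}$. We encode a tiling by its entries in
order of address.

A sequence of entries has consecutive addresses, from one given value to
another, if and only if it is accepted by $2r$ automata of constant
size. The $j$-th automaton checks bit $j$ of the first and last entries.
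It also checks that bit $j$ changes from an entry to the next exactly
when all lower bits of the earlier entry are $1$. The last automaton
forbids a change from $1$ to $0$.

Let $\Sigma$ be the alphabet of entries. The process has the rules
\begin{gather*}
  Z\to Za,\quad Z\to X,\quad X\to Y,\quad (X,\pop_1),\quad
  (X,\push_2),\quad (Y,\push_4),\\
  (a,\pop_1),\quad(a,\push_2),\quad(a,\pop_2),\quad(a,\push_3),
\end{gather*}
for all $a\in\Sigma$. In a run from $\lceil Xw\rceil$ with
$w\in\Sigma^*$, every $1$-store is $Xw$, $Yw$ or a suffix of $w$. Let
$S$ be the conjunction of the following conditions on a $3$-store
$[\,[Yw]\,U_0\dots U_{M-1}]$.
\begin{enumerate}
\item The word $w$ is a sequence of entries with addresses
  $0,\dots,4^r-1$. It starts with $d_0$ and satisfies the horizontal
  constraints.
\item Each $U_i$ has three cells. The first two begin with tiles, and
  the tile of the first may occur in the row after that of the second,
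  in the same column.
\item The leading entries of the second cells of $U_0,\dots,U_{M-1}$
  have addresses $0,\dots,4^r-2^r-1$. Those of the first cells have
  addresses $2^r,\dots,4^r-1$.
\end{enumerate}
One automaton with $O(r)$ states checks that $w$ is a sequence of
entries, and the other automata may assume this format. The conditions
on tiles need $O(|D|^2)$ states. The addresses are checked by three
families of $2r$ automata as above. To run one of them on the leading
entries in condition 3, use its states at level $3$. Label the
transition from $p$ to $p'$ by a constant-size test that the leading
entry of the relevant cell leads from $p$ to $p'$. In total
$m=O(r+|D|^2)$.

We claim that $\lceil Xw\rceil\in\pre^*(S)$ if and only if $w$ encodes a
correct tiling. Suppose that a store satisfying the three conditions is
reached. The leading entries in condition 3 are entries of $w$, in which
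each address occurs once. Conditions 2 and 3 therefore verify all
vertical constraints, and condition 1 verifies the rest.

Conversely, let $w$ encode a correct tiling. For $i$ from $4^r-2^r-1$
down to $0$, do the following: apply $\push_2$, pop down to entry $i$,
apply $\push_2$, pop down to entry $i+2^r$, and apply $\push_3$ once and
$\pop_2$ twice. Each round records $U_i$ and leaves $[Xw]$ as the
topmost $2$-store. Rewriting $X$ to $Y$ then gives the required
$3$-store.

A run from $\lceil Z\rceil$ to $S$ passes through some $\lceil Xw\rceil$,
and every $w\in\Sigma^*$ can be produced in this way. Hence
$\lceil Z\rceil\in\pre^*(S)$ if and only if a correct tiling exists,
which proves NEXPTIME-hardness.

Finally, let $D=\{0,1\}$ and $d_0=0$. Impose no horizontal constraint,
and let vertical compatibility be equality. For each row
$f\in0\{0,1\}^{2^r-1}$, let $\alpha_f$ be $X$ followed by the entries of
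a first row equal to $f$. Let $\beta_f$ list the entries of the other
rows, all equal to $f$. This is a fooling set of size $2^{2^r-1}$, while
$m=O(r)$. The proofs of Theorems \ref{thm:dec} and \ref{thm:lower} are
complete.

\section{Constraining Reachability}
\label{sec:constr}

Let $\pre^*[C](S)$ be the set of stores which reach $S$ by a run all of
whose stores belong to $C$. This set is regular when $C$ and $S$ are
\cite{bm}. A constraint can make a push compulsory, and this brings the
tower back.

\begin{theorem}\label{thm:constr}
  Let $n\ge2$. Given an $n$-HCFP, nested automata for $C$ and $S$, and a
  store $s$, deciding whether $s\in\pre^*[C](S)$ is
  $(n-1)$-EXPTIME-complete.
\end{theorem}

Put $k=n-1$. Both directions use a theorem of Engelfriet \cite{eng}: for
$k\ge1$, nondeterministic Turing machines with polynomial work space and
an auxiliary $k$-store accept exactly the languages in $k$-EXPTIME.

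\begin{proof}[of the upper bound]
  A $\pop_n$ which undoes a $\push_n$ closes a loop in the run. So we
  may assume that all $\pop_n$ steps precede all $\push_n$ steps. A
  machine as above keeps the first cell of the current store in its
  $k$-store, and simulates $\pop_n$ by loading the next cell of $s$.

  For each $j\le n$, its work tape holds the set $y_j$ of level $j$
  states, of both automata, which accept the part of the topmost
  $j$-store below its first cell. These sets and the top letter
  determine membership in $C$ and in $S$, and also the new values after
  a push. Each letter is stored with its own value of $y_1$. Before a
  $\push_j$ with $2\le j\le k$, the machine records $y_1,\dots,y_j$ with
  the top letter. After a $\pop_j$ with $j\le k$, it reads
  $y_1,\dots,y_j$ back from the exposed letter, and the other sets do
  not change. For a cell loaded from $s$, these records are computed
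  from the input. The machine can thus guess a run and test the
  constraint at every step. \qed
\end{proof}

\begin{proof}[of the lower bound]
  Fix such a machine. By letting it sweep over its tape, we may replace
  the tape by a queue of polynomial length $r\ge2$ which initially
  contains the input. An instruction $e$ has a source state and a
  different target state. It reads a letter from the queue, appends one,
  tests for a top letter $a_e$, and applies an operation $o_e$. We may
  assume that the top letter is always defined, and that the machine
  accepts when one of some designated instructions is enabled.

  The process uses the store letters of the machine, called
  \emph{plain}, and four letters $e^1,\dots,e^4$ for each instruction.
  Its rules are
  \[
  a_e\to e^1,\quad e^1\to e^2,\quad (e^2,\push_n),\quad e^2\to e^3,\quad
  e^3\to e^4,\quad (e^4,o_e),
  \]
  together with $e^4\to a_e$ if $o_e=\push_j$ for some $j\ge2$.

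  In a store $[u_0u_1u_2\dots]$, the cell $u_0$ represents the store of
  the machine, with $e^4$ standing for $a_e$. For $i\ge1$, the cell
  $u_i$ has top letter $d_i^2$, where $d_i$ is the $i$-th most recent
  instruction. Initially, $u_1,\dots,u_r$ carry new dummy instructions
  of level $1$, without rules, which supply the initial queue and state.

  If $o_{d_1}$ has level $j\ge2$, let $\lambda$ be the number of cells
  of the topmost $j$-store of $u_0$ minus that of $u_1$, modulo $3$. The
  constraint $C$ imposes the following conditions, according to the top
  letter of $u_0$, and no others.
  \begin{itemize}
  \item For $e^1$: the source of $e$ is the target of $d_1$, and $e$
    reads the letter appended by $d_r$.
  \item For $e^2$: it is not the case that $e=d_1=d_2$.
  \item For $e^3$: $e=d_1$.
  \item For $e^4$ with $o_{d_1}=\push_j$, $j\ge2$: $\lambda\in\{0,1\}$.
  \item For $e^4$ with $o_{d_1}=\pop_j$, $j\ge2$: either $\lambda=-1$,
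    or $\lambda=0$ and $e=d_1$.
  \item For a plain letter with $o_{d_1}=\push_j$, $j\ge2$: $\lambda=1$.
  \end{itemize}
  An automaton of polynomial size checks these conditions.

  We show that between two moments with a plain top letter, a
  constrained run executes exactly one enabled instruction. We maintain
  the following invariant at such moments. In every $j$-store within
  $u_0$, with $2\le j\le k$, each cell but the first has a top letter
  $f^4$ with $o_f=\push_j$. All other letters of $u_0$ are plain.

  The process first chooses $e^1$, and the constraint says that $e$ is
  enabled. In particular $e\ne d_1$. The conditions for $e^2$ and $e^3$
  then force exactly one $\push_n$, after which $d_1=e$ and the top
  letter becomes $e^4$. There are three cases.
  \begin{enumerate}
  \item If $o_e$ has level $1$, applying it leaves a plain top letter.
  \item If $o_e=\push_j$ with $j\ge2$, the conditions on $\lambda$ force
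    exactly one $\push_j$, followed by $e^4\to a_e$.
  \item If $o_e=\pop_j$ with $j\ge2$, applying it exposes a letter $f^4$
    with $o_f=\push_j$, and $\lambda=-1$. A $\push_j$ would now give
    $\lambda=0$ with $f\ne d_1$, which is forbidden. So $f^4\to a_f$
    follows.
  \end{enumerate}
  In each case the steps described satisfy the constraint and preserve
  the invariant. It remains to let $S$ consist of the stores with top
  letter $e^1$ for a designated instruction $e$. \qed
\end{proof}

\section{Conclusion}

For higher-order context-free processes, the cost of backward
reachability stops growing at level $4$. At every level we have obtained
the optimal size of an automaton for $\pre^*(S)$, up to the constant in
the top exponent, and the exact complexity of membership. A regular
constraint restores the full tower of exponentials.

Some questions are not settled here. Our size lower bounds use alphabets
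which grow with $m$, and the exponents may be smaller over a fixed
alphabet. We have not determined the optimal size of deterministic
automata for $\pre^*(S)$. It would also be interesting to know whether
model checking the full logic $\mathsf{E(F,X)}$ of \cite{bm}, with
negation, is elementary when the level is part of the input.

\begin{thebibliography}{99}

\bibitem{birget} J.-C. Birget. Intersection and union of regular
  languages and state complexity. \emph{Inf. Process. Lett.} 43, 1992.

\bibitem{bem} A. Bouajjani, J. Esparza, O. Maler. Reachability analysis
  of pushdown automata: Application to model-checking. In
  \emph{CONCUR}, 1997.

\bibitem{bm} A. Bouajjani, A. Meyer. Symbolic reachability analysis of
  higher-order context-free processes. In \emph{FSTTCS}, 2004.
  arXiv:0705.3888.

\bibitem{bchs} C. Broadbent, A. Carayol, M. Hague, O. Serre. A
  saturation method for collapsible pushdown systems. In \emph{ICALP},
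  2012. See also arXiv:1703.04429.

\bibitem{chmos} A. Carayol, M. Hague, A. Meyer, C.-H. L. Ong, O. Serre.
  Winning regions of higher-order pushdown games. In \emph{LICS}, 2008.

\bibitem{eng} J. Engelfriet. Iterated stack automata and complexity
  classes. \emph{Inf. Comput.} 95(1):21--75, 1991.

\bibitem{eks} J. Esparza, A. Ku\v{c}era, S. Schwoon. Model checking LTL
  with regular valuations for pushdown systems. \emph{Inf. Comput.}
  186(2), 2003.

\bibitem{furer} M. F\"urer. The computational complexity of the
  unconstrained limited domino problem (with implications for logical
  decision problems). In \emph{Logic and Machines}, LNCS 171, 1984.

\bibitem{ho} M. Hague, C.-H. L. Ong. Symbolic backwards-reachability
  analysis for higher-order pushdown systems. \emph{Log. Methods Comput.
    Sci.} 4(4:14), 2008.

\bibitem{ht} M. Hague, A. W. To. The complexity of model checking
  (collapsible) higher-order pushdown systems. In \emph{FSTTCS}, LIPIcs
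  8, pages 228--239, 2010.

\bibitem{kozen} D. Kozen. Lower bounds for natural proof systems. In
  \emph{FOCS}, 1977.

\bibitem{papa} C. H. Papadimitriou. \emph{Computational Complexity},
  Chapter 20. Addison-Wesley, 1994.

\bibitem{ruzzo} W. L. Ruzzo. Tree-size bounded alternation. \emph{J.
    Comput. Syst. Sci.} 21(2):218--235, 1980.

\bibitem{seth} A. Seth. An alternative construction in symbolic
  reachability analysis of second order pushdown systems. \emph{Int. J.
    Found. Comput. Sci.} 19(4), 2008.

\end{thebibliography}

\end{document}
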